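# SystemVerilog Assertions are Elementary with Nested First Matches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of satisfiability and model checking for SystemVerilog Assertions (SVA), the temporal logic of the IEEE 1800 standard, in the presence of `first_match`. This operator keeps only the shortest matches of a regular expression. Without it, the main subsets of SVA have been known since 2006 to be PSPACE-complete or EXPSPACE-complete. With it, the usual translation to automata determinizes once per nesting level and is not elementary. We prove that both problems are EXPSPACE-complete for the abstract grammar of the standard, which has arbitrarily nested first matches, intersection, local variables, weak sequences and aborts. They are PSPACE-complete once intersection and local variables are dropped. The proof computes an equi-satisfiable LTL formula of bounded modal depth. It builds on an idea of Della Monica, Montanari, Puppis and Sala: overlapping minimal intervals have few distinct endpoints, so they can be described by fresh propositional letters.

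## 1 Introduction

This paper concerns the satisfiability and model-checking problems for SystemVerilog Assertions, interpreted over infinite traces. SVA is the specification language of the SystemVerilog standard [IEEE17] and is widely used in hardware verification.

The language has two levels. *Sequences* are regular expressions, enriched with intersection and local variables, and are matched by intervals of a trace. *Properties* combine sequences by temporal operators. One sequence operator is not monotone in its operand: `first_match(R)` is matched by an interval that matches $R$ while none of its proper prefixes does. It lets one refer to the earliest completion of a transaction, and it can be nested freely with the other operators.

Bustan and Havlicek [BH06] proved that both problems are PSPACE-complete for a basic subset of SVA. They also proved EXPSPACE-completeness for four extensions of that subset, among them intersection and local variables. Armoni, Fisman and Jin [AFJ13] later isolated uses of local variables that remain in PSPACE. First matches are not among the features classified there.

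The direct way to handle a first match, used for instance in Yosys [Yos], is to determinize an automaton for the operand and stop it at its first accepting state. Union and concatenation then reintroduce nondeterminism, so the resulting bound is a tower of exponentials whose height is the nesting depth. To the best of our knowledge, no elementary bound was known.

Two neighbouring formalisms suggest opposite answers. A first match is the difference of two languages, and expressions with unrestricted difference have a non-elementary emptiness problem [Sto74]. On the other hand, the *atomic groups* of practical regular expressions also select one match among many. Berglund, van der Merwe, Watson and Weideman [BMWW17] simulated them by look-ahead and proved emptiness PSPACE-complete (see also [FH24]). This is the closest result to ours. However, an atomic group follows a priority that is fixed by the syntax. A first match compares lengths, so the winning alternative is decided by a race along the input.

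Our starting point comes from interval temporal logic. Della Monica, Montanari, Puppis and Sala [DMPS23] showed that the logic BE of prefixes and suffixes is EXPSPACE-complete under homogeneity. They bound the number of right endpoints of overlapping prefix-minimal intervals for a formula. They then describe these intervals by fresh letters, constrained by formulas called *expanders*, and obtain a normal form of bounded depth. First matches are exactly prefix-minimal intervals. Their bound does not apply to SVA, though, because BE has neither concatenation nor iteration. Indeed, adding concatenation to BE makes it non-elementary.

We prove that first matches do not increase the complexity of SVA, however deeply they are nested. If the operand has an automaton with $n$ states, overlapping first matches have at most $n$ right endpoints. Once fresh letters record the *order* of these endpoints, a first match is recognized by the same $n$ states, with some transitions disabled. The step can therefore be repeated without any blow-up. The main difficulty is that the fresh letters speak about the future, whereas weak sequences and aborts evaluate their operands on truncations of the trace, where that future is missing.

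We use several known tools. Counting pending matches by automaton states is an old argument, which Wilke [Wil94] used to bound numbers of clocks. Least fixpoints are checked with the breakpoints of Miyano and Hayashi [MH84]. Our treatment of aborts resembles that of resets in [ABKV03], and the final formula is a temporal tester in the sense of [PZ06]. The lower bounds on complexity are classical; the upper bounds are our contribution.

Section 2 defines the logic. Section 3 constructs the normal form, and Section 4 derives the complexity bounds.

## 2 Preliminaries

Fix a finite *signature* $\Sigma$ of propositional letters. An *ordinary symbol* is a subset of $\Sigma$, and a *trace* is an infinite word of ordinary symbols. There are two further symbols: $\top$ satisfies every Boolean formula and $\bot$ satisfies none. The *dual* $\bar w$ of a word $w$ exchanges $\top$ and $\bot$. Positions start at $0$, and $w[x..y]$ and $w[x..]$ denote factors and suffixes.

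Fix also a finite set $V$ of Boolean *local variables*. Let $S=\{0,1\}^V$ be the set of *stores*. For $U\subseteq V$, the store $t_1\oplus_U t_2$ agrees with $t_1$ on $U$ and with $t_2$ elsewhere.

*Sequences.* These are generated by the grammar
$$R ::= (b,\alpha)\mid \varepsilon\mid R\cup R\mid R\cdot R\mid R:R\mid R^+\mid R\cap_U R\mid \mathrm{fm}(R).$$
In an *atom* $(b,\alpha)$, $b$ is a Boolean formula over $\Sigma\cup V$, and $\alpha$ assigns such formulas to some local variables. We omit $\alpha$ when it is empty. The operators are written `or`, `##1`, `##0`, `[+]`, `intersect` and `first_match` in the standard. We put $R^*=\varepsilon\cup R^+$.

A sequence associates a relation $[\![R]\!](v)\subseteq S\times S$ with every finite word $v$. We say that $v$ *matches $R$ from $s$* if $(s,t)\in[\![R]\!](v)$ for some $t$. Below, juxtaposition denotes composition of relations.

- An atom is matched only by single symbols. On an ordinary symbol, it relates each store for which $b$ holds to the result of executing $\alpha$. On $\top$ it gives $S\times S$, and on $\bot$ it gives $\emptyset$.
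- $[\![\varepsilon]\!](v)$ is the identity if $v$ is empty, and is $\emptyset$ otherwise.
- $[\![R_1\cup R_2]\!](v)=[\![R_1]\!](v)\cup[\![R_2]\!](v)$.
- $[\![R_1\cdot R_2]\!](v)=\bigcup_{v=v_1v_2}[\![R_1]\!](v_1)\,[\![R_2]\!](v_2)$.
- $[\![R_1: R_2]\!](v)=\bigcup_{v=v_1av_2}[\![R_1]\!](v_1a)\,[\![R_2]\!](av_2)$, where $a$ is a symbol.
- $[\![R^+]\!](v)=\bigcup_{k\ge1,\ v=v_1\cdots v_k}[\![R]\!](v_1)\cdots[\![R]\!](v_k)$.
- $[\![R_1\cap_U R_2]\!](v)=\{(s,t_1\oplus_U t_2):(s,t_j)\in[\![R_j]\!](v)\text{ for }j=1,2\}$.
- $[\![\mathrm{fm}(R)]\!](v)$ consists of the pairs $(s,t)\in[\![R]\!](v)$ such that there is no proper prefix $v'$ of $v$ whose dual matches $R$ from $s$.

By induction, the relation of the empty word is either the identity or $\emptyset$, and one can tell which in linear time. In the first case $R$ is *nullable*, and $\mathrm{fm}(R)$ is equivalent to $\varepsilon$. We therefore assume that no operand of $\mathrm{fm}$ is nullable.

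*Properties.* These are generated by the grammar
$$P ::= \mathrm{strong}(R)\mid \mathrm{weak}(R)\mid R\Rightarrow P\mid \neg P\mid P\vee P\mid \mathsf XP\mid P\,\mathsf W\,P\mid \mathrm{accept}_b(P),$$
where $b$ is a Boolean formula over $\Sigma$. Let $w$ be an infinite word and $s$ a store, and put $w^{\langle h\rangle}=w[0..h]\top^\omega$. Disjunction, next and weak until are as in LTL and leave the store unchanged. The other clauses are:

- $w,s\models\mathrm{strong}(R)$ if a non-empty prefix of $w$ matches $R$ from $s$;
- $w,s\models\mathrm{weak}(R)$ if $w^{\langle h\rangle},s\models\mathrm{strong}(R)$ for all $h\ge0$;
- $w,s\models R\Rightarrow P$ if $w[y..],t\models P$ whenever $(s,t)\in[\![R]\!](\bar w[0..y])$, for $y\ge 0$;
- $w,s\models\neg P$ if $\bar w,s\not\models P$;
- $w,s\models\mathrm{accept}_b(P)$ if $w,s\models P$, or some $w_i$ satisfies $b$ and $w[0..i-1]\top^\omega,s\models P$.

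A trace *satisfies* $P$ if it does so with the all-zero store $s_0$. *Satisfiability* asks whether some trace satisfies $P$. *Model checking* asks whether all traces of a given finite Kripke structure do. The size $|P|$ is the length of the text, and we assume that all of $\Sigma$ and $V$ occurs in $P$.

This is the unclocked abstract grammar of [IEEE17, Annex F], to which the standard reduces clocked properties. Conjunction is definable from $\neg$ and $\vee$. We have split local variables into bits and renamed them apart. The standard's flow rules determine statically which operand of an intersection supplies each variable, and $U$ records this. The store produced on $\top$ is never observed, so we leave it unconstrained. Named declarations are assumed to be inlined.

*Truncated traces.* Order the symbols by $\bot<a<\top$ for every ordinary $a$, and order words of equal length pointwise. The following facts are analogues of known ones for the related logic PSL [HFE04].

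**Proposition 1.** *No word containing $\bot$ matches a sequence. If $v\le v'$, then $[\![R]\!](v)\subseteq[\![R]\!](v')$. If $w\le w'$ and $w,s\models P$, then $w',s\models P$.*

*Proof.* The first claim holds because every symbol of a match is read by an atom. The others follow by structural induction. Atoms and abort conditions are monotone by definition. Only three clauses use a subterm negatively: the prefix condition of $\mathrm{fm}$, negation, and the antecedent of $\Rightarrow$. Each evaluates that subterm on a dual word, and dualization reverses the order. ∎

A word is *admissible* if it is a trace, or has the form $v\top^\omega$ or $v\bot^\omega$ with $v$ ordinary. Let $\mathrm{cut}_b(w)=w[0..i-1]\top^\omega$ for the least $i$ such that $w_i$ satisfies $b$, and let $\mathrm{cut}_b(w)=w$ if there is no such $i$. Admissible words are closed under suffixes, duals and cuts.

**Corollary 2.** *Let $w$ be admissible.*

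1. *A pair $(s,t)\in[\![R]\!](v)$ belongs to $[\![\mathrm{fm}(R)]\!](v)$ iff no ordinary proper prefix of $v$ matches $R$ from $s$.*
2. *$w,s\models\mathrm{accept}_b(P)$ iff $\mathrm{cut}_b(w),s\models P$.*
3. *If $w$ is not a trace, then $\mathrm{weak}(R)$ and $\mathrm{strong}(R)$ agree on $w$.*

*Proof.* For 1, the word $v$ contains no $\bot$, so the dual of a non-ordinary prefix contains $\bot$ and cannot match. For 2, $\mathrm{cut}_b(w)$ is the greatest of the words tested by $\mathrm{accept}_b$. For 3, strong implies weak because $w\le w^{\langle h\rangle}$. Conversely, let $h$ be the first non-ordinary position. Then either $w^{\langle h\rangle}=w$, or $w_h=\bot$ and every matching prefix of $w^{\langle h\rangle}$ ends before $h$. ∎

## 3 A flat normal form for SVA

We translate properties into LTL formulas over a larger signature. A trace $w'$ over $\Sigma'\supseteq\Sigma$ is an *expansion* of $w$ if $w'_i\cap\Sigma=w_i$ for all $i$. The cost of the translation is governed by a parameter that ignores first matches.

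**Definition 3.** An LTL formula is in *flat normal form* if it has the shape $\theta\wedge\mathsf G\,\xi\wedge\mathsf{GF}\,c$, where $\theta$ and $c$ are letters and $\xi$ is a Boolean combination of letters $p$ and formulas $\mathsf Xp$.

The *weight* of an atom or of $\varepsilon$ is $0$. For the other sequences it is given by
$$\begin{aligned}
\|R_1\cup R_2\|=\|R_1:R_2\|&=\|R_1\|+\|R_2\|, & \|R^+\|&=\|R\|+|S|,\\
\|R_1\cdot R_2\|&=\|R_1\|+\|R_2\|+|S|, & \|\mathrm{fm}(R)\|&=\|R\|,\\
\|R_1\cap_U R_2\|&=\|R_1\|\,\|R_2\|.
\end{aligned}$$
We put $\|P\|=|P|+|S|+\max_R\|R\|$, where $R$ ranges over all sequence subterms of $P$.

**Theorem 4.** *From a property $P$ one can compute, in time polynomial in $\|P\|$, a formula $P^\star$ in flat normal form such that a trace satisfies $P$ iff one of its expansions satisfies $P^\star$.*

The proof occupies the rest of this section. A small example shows the mechanism.

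**Example 5.** Consider two kinds of transactions:
$$R=(\mathit{req}_1\cdot\mathrm{true}^*\cdot\mathit{ack}_1)\ \cup\ (\mathit{req}_2\cdot\mathrm{true}^*\cdot\mathit{ack}_2).$$
Many first matches of $R$ may be pending at a given point. Each of them ends at the next $\mathit{ack}_1$ or at the next $\mathit{ack}_2$. Let a fresh letter $p_1$ say that, after the current point, $\mathit{ack}_1$ occurs strictly earlier than any $\mathit{ack}_2$. Define $p_2$ symmetrically. On the expanded trace, $\mathrm{fm}(R)$ has the same matches as
$$\big((\mathit{req}_1\wedge\neg(\mathit{req}_2\wedge p_2))\cdot(\neg\mathit{ack}_1)^*\cdot\mathit{ack}_1\big)\ \cup\ \big((\mathit{req}_2\wedge\neg(\mathit{req}_1\wedge p_1))\cdot(\neg\mathit{ack}_2)^*\cdot\mathit{ack}_2\big).$$
This sequence differs from $R$ only in its Boolean conditions. In particular, it has the same weight.

### 3.1 Expanders

As in [DMPS23], an expander specifies fresh letters in terms of old ones. Our expanders are systems of equations, since they must also work on truncated traces.

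The *input letters* are those of $\Sigma$, together with $\mathrm{top}$ and $\mathrm{bot}$. A letter of $\Sigma$ holds at the ordinary symbols that contain it. The letter $\mathrm{top}$ holds at $\top$, and $\mathrm{bot}$ holds at $\bot$.

**Definition 6.** An *expander* is a list of *blocks*. A block is a system of equations $p_1=\beta_1,\dots,p_k=\beta_k$ that defines fresh letters $p_1,\dots,p_k$. Each $\beta_j$ is a Boolean combination of:

- input letters;
- $p$ and $\mathsf Xp$, for letters $p$ defined in earlier blocks;
- $\mathsf Xp_1,\dots,\mathsf Xp_k$, which may only occur positively.

On an infinite word, the blocks are evaluated in order, and each takes its least solution.

A plain abbreviation is a block of one equation. We record three facts.

First, in any solution, the values at position $i$ are determined by $w_i$ and the values at $i+1$.

Second, the least solution $L$ of a block is the union of increasing approximants $L^n$. Here $L^0$ is everywhere false, and $L^{n+1}$ at $i$ is obtained by reading the $\mathsf Xp_j$ from $L^n$ at $i+1$. Hence the values at $i$ depend only on $w[i..]$.

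Third, on $\top^\omega$ every letter $p$ has a constant value $p^\top$. It is computable in polynomial time, since the approximants are constant along the word and stabilize after at most $k$ rounds.

For an expander $E$, let $\bar E$ be obtained by exchanging $\mathrm{top}$ and $\mathrm{bot}$. Let $E^b$ be obtained by replacing every equation $p=\beta$ with
$$p=(\hat b\wedge p^\top)\vee(\neg\hat b\wedge\beta),\qquad\text{where }\hat b=\mathrm{top}\vee(\neg\mathrm{bot}\wedge b).$$

**Lemma 7.** *The values of $\bar E$ on $w$ are those of $E$ on $\bar w$. At position $0$, the values of $E^b$ on $w$ are those of $E$ on $\mathrm{cut}_b(w)$.*

*Proof.* The first claim is immediate. If no symbol of $w$ satisfies $b$, then $E^b$ and $E$ impose the same equations on $w$. Otherwise, let $i$ be the first position that satisfies $b$. At $i$, both evaluations give each letter $p$ the value $p^\top$. Before $i$, they read the same symbols and obey the same equations. So they agree down to position $0$. ∎

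**Lemma 8.** *From an expander $E$ and a letter $\theta$ of $E$, one can compute in polynomial time a formula in flat normal form such that $\theta$ holds at position $0$ of a trace iff some expansion of the trace satisfies the formula.*

*Proof.* Replace $\mathrm{top}$ and $\mathrm{bot}$ by false. Introduce a letter $c$ and a copy $p'$ of each defined letter $p$. For an equation $p=\beta$, obtain $\beta'$ by replacing every $\mathsf Xp_j$ of the same block with $\mathsf Xp_j'\wedge\neg\mathsf Xc$. Let $\xi$ be the conjunction, over all equations, of
$$p\leftrightarrow\beta,\qquad p'\leftrightarrow\beta',\qquad (c\wedge p)\rightarrow p'.$$
We claim that $\theta\wedge\mathsf G\xi\wedge\mathsf{GF}c$ works.

Suppose that $c$ holds infinitely often and that the blocks preceding a given one have their intended values. The second constraint then says precisely that the primed letters at $i$ agree with $L^n$ at $i$, where $i+n$ is the first $c$-position after $i$. This follows by induction on $n$.

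Consider a model of the formula, and argue by induction on the blocks. The unprimed letters form a solution, so they contain $L$. At $c$-positions they are contained in the primed letters, hence in $L$. They thus equal $L$ at infinitely many positions. Going backwards from these positions, they equal $L$ everywhere.

Conversely, give the unprimed letters their intended values. There are finitely many letters, so for every $i$ there is $n(i)\ge1$ such that $L^{n(i)}$ and $L$ agree at $i$ in all blocks. Put $c$ at $i_0=0$ and at $i_{j+1}=i_j+n(i_j)$, and define the primed letters by the second constraint. Then the third constraint holds too. ∎

### 3.2 Matching intervals

We describe the matches of a sequence by an automaton whose transitions vary with the position.

**Definition 9.** Let $Q$ be a finite set of *states*, disjoint from $S$. A *node* is a store or a state. A *layer* consists of a set of *moves* $(u,q)\in(S\cup Q)\times Q$ and a set of *exits* $(u,t)\in(S\cup Q)\times S$.

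Let $\tau=T_0T_1\cdots$ be a list of layers. A *path* from $(x,u_x)$ to $(y,u_y)$ is a list of nodes $u_x,\dots,u_y$ such that $(u_i,u_{i+1})$ is a move of $T_i$ for $x\le i<y$. It is a *run on $[x,y]$ from $s$ to $t$* if $u_x=s$ and $(u_y,t)$ is an exit of $T_y$. We write $\tau[x,y]$ for the set of pairs $(s,t)$ connected by such a run.

We display a layer as a Boolean block matrix $\begin{pmatrix}Z&I\\F&D\end{pmatrix}$. Its rows and columns are indexed first by $S$ and then by $Q$, so the first block column holds the exits.

Every operator other than $\mathrm{fm}$ induces an operation on layers. Let $Q_1,Q_2$ be the states of the operands, and let $S'$ be a copy of $S$ used as additional states. Let $\nu_j\in\{0,1\}$ tell whether the $j$-th operand is nullable. Union and fusion ($:$) have states $Q_1\uplus Q_2$, with respective matrices
$$\begin{pmatrix}Z_1+Z_2&I_1&I_2\\F_1&D_1&0\\F_2&0&D_2\end{pmatrix},\qquad
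\begin{pmatrix}Z_1Z_2&I_1&Z_1I_2\\F_1Z_2&D_1&F_1I_2\\F_2&0&D_2\end{pmatrix}.$$
Concatenation has states $Q_1\uplus S'\uplus Q_2$ and iteration has states $Q_1\uplus S'$, with respective matrices
$$\begin{pmatrix}\nu_2Z_1+\nu_1Z_2&I_1&Z_1&\nu_1I_2\\\nu_2F_1&D_1&F_1&0\\Z_2&0&0&I_2\\F_2&0&0&D_2\end{pmatrix},\qquad
\begin{pmatrix}Z_1&I_1&Z_1\\F_1&D_1&F_1\\Z_1&I_1&Z_1\end{pmatrix}.$$
Intersection has states $Q_1\times Q_2$, and we identify a store $s$ with the pair $(s,s)$. The node $(u_1,u_2)$ moves to $(q_1,q_2)$ if each $u_j$ moves to $q_j$. It exits to $t_1\oplus_Ut_2$ whenever each $u_j$ exits to $t_j$.

All five operations are monotone, and they map empty layers to empty layers.

**Lemma 10.** *Let $\tau$ be obtained from arbitrary lists $\tau_1,\tau_2$ by applying one of these operations at every position. Then $\tau[x,y]$ equals:*

- *for union, $\tau_1[x,y]\cup\tau_2[x,y]$;*
- *for fusion, $\bigcup_{x\le z\le y}\tau_1[x,z]\,\tau_2[z,y]$;*
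- *for concatenation, $\nu_2\tau_1[x,y]\cup\nu_1\tau_2[x,y]\cup\bigcup_{x\le z<y}\tau_1[x,z]\,\tau_2[z+1,y]$;*
- *for iteration, the union of $\tau_1[x,z_1]\,\tau_1[z_1+1,z_2]\cdots\tau_1[z_k+1,y]$ over all $k\ge0$ and $x\le z_1<\dots<z_k<y$;*
- *for intersection, $\{(s,t_1\oplus_Ut_2):(s,t_j)\in\tau_j[x,y]\text{ for }j=1,2\}$.*

*Proof.* A run for union is a run of one operand. A run for intersection is a pair of runs from the same store. A run for fusion uses exactly one entry from $Z_1Z_2$, $Z_1I_2$, $F_1Z_2$ or $F_1I_2$. At that position $z$, a run of $\tau_1$ ends and a run of $\tau_2$ begins. For concatenation and iteration, a visit to $S'$ at $z+1$ separates a run ending at $z$ from a run beginning at $z+1$. A run that avoids $S'$ is a run of one operand. Splitting and gluing runs at these positions gives both inclusions. ∎

These expressions are the semantic clauses of the operators on non-empty words. Empty iterations can be omitted because they leave the store unchanged.

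### 3.3 Minimal matching intervals

Fix an admissible word $w$ and a list $\tau$ of layers. A node *stops* at $i$ if $w_i$ is ordinary and the node has an exit in $T_i$. Let $e_i(u)$ be the least $y$ such that some path from $(i,u)$ reaches at $y$ a node that stops there, and let $e_i(u)=\infty$ if there is no such $y$. With $\min\emptyset=\infty$, we have
$$e_i(u)=\begin{cases}i&\text{if $u$ stops at $i$,}\\ \min\{e_{i+1}(q):(u,q)\text{ is a move of }T_i\}&\text{otherwise.}\end{cases}\tag{1}$$

Suppose that $x\le i<y=e_x(s)<\infty$. A run witnessing $y$ visits some state $q$ at $i+1$, and then $y=e_{i+1}(q)$. So the prefix-minimal intervals that contain both $i$ and $i+1$ have at most $|Q|$ right endpoints. This is the counterpart of the bound in [DMPS23, Section 3.3]. It suggests that the states themselves can serve as names for the endpoints.

We *prune* $\tau$ by keeping all exits, and keeping a move $(u,q)$ of $T_i$ only if $e_i(u)=e_{i+1}(q)$. A path *survives* if all its moves are kept.

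**Lemma 11.**

1. *If $e_x(u)=\infty$, every path from $(x,u)$ survives.*
2. *If a path from $(x,u)$ to position $y$ survives, then $e_x(u)\ge y$.*
3. *A run on $[x,y]$ from $s$ survives iff $e_x(s)\ge y$.*

*Proof.* By (1), the value $e_i(u_i)$ never decreases along a path. Hence the path survives iff $e_x(u_x)=e_y(u_y)$. This gives 1, and it gives 2 because $e_y(u_y)\ge y$.

For the remaining direction of 3, assume $e_x(s)\ge y$. If $w_y$ is ordinary, then $e_y(u_y)=y$, so the value is constant along the run. Otherwise no symbol from $y$ on is ordinary. Then $e_x(s)=\infty$ and item 1 applies. ∎

We now define the list $\tau^R_w$ of *layers of $R$ on $w$*. An atom has no states, and its exits at $i$ are the pairs in $[\![R]\!](w_i)$. The sequence $\varepsilon$ has no states and no exits. For $\mathrm{fm}(R_1)$ we prune $\tau^{R_1}_w$. For the other operators we use Section 3.2. Thus $R$ has exactly $\|R\|$ states.

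By induction, the layer at $i$ depends only on $w[i..]$. In particular, $R$ has the same layer $T^R_\top$ at all $\top$-positions.

**Proposition 12.** *Let $w$ be admissible.*

1. *$\tau^R_w[x,y]=[\![R]\!](w[x..y])$ for all $x\le y$.*
2. *$T_\top^{\mathrm{fm}(R)}=T_\top^R$.*
3. *Every layer of $\tau^R_w$ is contained in $T^R_\top$, and the layers at $\bot$-positions are empty.*

*Proof.* We prove 1 by induction. Atoms and $\varepsilon$ are immediate, and Lemma 10 covers every operator except $\mathrm{fm}$. For $\mathrm{fm}(R_1)$, the induction hypothesis shows that $e_x(s)$ is the least $z$ such that $w[x..z]$ is ordinary and matches $R_1$ from $s$. As $R_1$ is not nullable, the condition in Corollary 2(1) reads $e_x(s)\ge y$. Now apply Lemma 11(3).

Item 2 holds because all values $e_i(u)$ are infinite on $\top^\omega$. Item 3 holds for atoms. It is preserved by the operations of Section 3.2 and, in view of item 2, by pruning. ∎

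### 3.4 Encoding of minimal matching intervals

The numbers $e_i(q)$ are unbounded, but pruning only needs to compare them. This takes quadratically many letters.

**Lemma 13.** *For every sequence $R$ occurring in $P$, one can compute in time polynomial in $\|P\|$ an expander $E_R$ with letters $\mathrm{move}(u,q)$ and $\mathrm{exit}(u,t)$. On every admissible $w$, their values at $i$ describe the layer of $R$ at $i$.*

*Proof.* We proceed by induction on $R$. For an atom, put
$$\mathrm{exit}(s,t)=\mathrm{top}\vee(\neg\mathrm{bot}\wedge b_{s,t}),$$
where the formula $b_{s,t}$ over $\Sigma$ says that $b$ holds with store $s$ and that $\alpha$ produces $t$. For $\varepsilon$, all exits are false. For the operations of Section 3.2, each new entry is a Boolean combination of $O(|S|^2)$ old ones, and we add it as an abbreviation.

Let $R=\mathrm{fm}(R_1)$, and let $Q$, $\mathrm{move}$ and $\mathrm{exit}$ refer to $R_1$. Define
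$$\mathrm{stop}(u)=\neg\mathrm{top}\wedge\neg\mathrm{bot}\wedge\bigvee_t\mathrm{exit}(u,t).$$
To avoid empty minima, adjoin a sink $\diamond$ that never stops. Every state moves to $\diamond$, and $\diamond$ moves only to itself. Then $e_i(\diamond)=\infty$ and the other values are unchanged. With $q,r,q',r'$ ranging over $Q\cup\{\diamond\}$, add the block
$$[q<r]=\neg\mathrm{stop}(r)\wedge\Big(\mathrm{stop}(q)\vee\bigvee_{q'}\Big(\mathrm{move}(q,q')\wedge\bigwedge_{r'}\big(\mathrm{move}(r,r')\rightarrow\mathsf X[q'<r']\big)\Big)\Big).$$

We claim that $[q<r]$ holds at $i$ iff $e_i(q)<e_i(r)$.

This valuation is a solution. Indeed, if $r$ stops, then $e_i(r)=i$ and the inequality fails. If only $q$ stops, it holds. If neither stops, (1) compares two minima over non-empty sets. The first is smaller iff some element of the first set is below all elements of the second.

It remains to show that every solution makes $[q<r]$ true at $i$ when $e_i(q)<e_i(r)$. We use induction on the finite number $e_i(q)-i$. The node $r$ does not stop at $i$, so we are done if $q$ does. Otherwise choose a move $(q,q')$ with $e_{i+1}(q')=e_i(q)$. Every move $(r,r')$ satisfies $e_{i+1}(r')\ge e_i(r)>e_{i+1}(q')$. By induction, $[q'<r']$ holds at $i+1$, as required. This proves the claim.

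By (1), the pruned moves are now defined by
$$\mathrm{move}'(u,q)=\mathrm{move}(u,q)\wedge\neg\mathrm{stop}(u)\wedge\bigwedge_{q'\in Q}\big(\mathrm{move}(u,q')\rightarrow\neg\mathsf X[q'<q]\big).$$

Each subterm of $R$ adds $O(\|P\|^2)$ equations of polynomial size, and no equation is ever copied. ∎

### 3.5 Weak matches

The property $\mathrm{weak}(R)$ refers to all the words $w^{\langle h\rangle}$ at once. Each of them has its own pruning, and we cannot afford a set of letters for each $h$. The layers on $w$ may even be wrong for a given $h$: an alternative that loses a race after $h$ has been pruned, although it can be completed on $w^{\langle h\rangle}$. We show that this error disappears in the limit.

Fix a trace $w$. Let $\sigma^R_h$ be the list that agrees with $\tau^R_w$ at positions $0,\dots,h$ and equals $T^R_\top$ afterwards.

**Lemma 14.** *For every sequence $R$ and every $h\ge0$, there is $k\ge h$ such that, for all $x\le y$,*
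$$[\![R]\!](w^{\langle k\rangle}[x..y])\ \subseteq\ \sigma^R_h[x,y]\ \subseteq\ [\![R]\!](w^{\langle h\rangle}[x..y]).$$

*Proof.* For each subterm $\mathrm{fm}(R_1)$ of $R$, consider the values $e_x(s)$ computed from $\tau_w^{R_1}$, for $x\le h$ and $s\in S$. There are finitely many of them. Choose $k\ge h$ at least as large as all the finite ones. We prove the inclusions, with this $k$, for all subterms of $R$ by induction.

For atoms and $\varepsilon$, the right inclusion is an equality, and the left one follows from $w^{\langle k\rangle}\le w^{\langle h\rangle}$. The operations of Section 3.2 act position by position. Lemma 10 therefore applies to the lists $\sigma_h$, and its expressions are monotone. So these operations preserve both inclusions.

Consider a subterm $R'=\mathrm{fm}(R_1)$. By Proposition 12(2), $\sigma^{R'}_h$ is obtained from $\sigma^{R_1}_h$ by pruning, as on $w$, only the moves at positions up to $h$.

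*Right inclusion.* Take a run of $\sigma^{R'}_h$ on $[x,y]$ from $s$ to $t$. It is also a run of $\sigma_h^{R_1}$, so $(s,t)\in[\![R_1]\!](w^{\langle h\rangle}[x..y])$. Put $m=\min(y,h+1)$. The non-empty ordinary proper prefixes of $w^{\langle h\rangle}[x..y]$ are the words $w[x..z]$ with $x\le z<m$. If there are any, the part of the run from $x$ to $m$ is a surviving path of $\tau^{R_1}_w$. Lemma 11(2) then gives $e_x(s)\ge m$, so none of these prefixes matches $R_1$ from $s$. Corollary 2(1) concludes.

*Left inclusion.* Let $(s,t)\in[\![R']\!](w^{\langle k\rangle}[x..y])$. By induction, $\sigma^{R_1}_h$ has a run on $[x,y]$ from $s$ to $t$. If $x>h$, none of its moves is pruned. The same holds if $e_x(s)=\infty$, by Lemma 11(1).

In the remaining case, $e_x(s)\le k$ by the choice of $k$. So $w[x..e_x(s)]$ is an ordinary prefix of $w^{\langle k\rangle}[x..]$ that matches $R_1$ from $s$. Corollary 2(1) forces $y\le e_x(s)\le k$. Hence $w^{\langle k\rangle}[x..y]=w[x..y]$, and by Proposition 12(1) the list $\tau_w^{R'}$ has a run on $[x,y]$ from $s$ to $t$. By Proposition 12(3), this is also a run of $\sigma^{R'}_h$. ∎

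Call a state *live* if, in the constant list $T^R_\top T^R_\top\cdots$, some path from it reaches a state with an exit. Call a path *live* if all its nodes after the first are live.

**Corollary 15.** *For admissible $w$, we have $w,s\models\mathrm{weak}(R)$ iff $\tau_w^R$ has a run from $(0,s)$ or an infinite live path from $(0,s)$.*

*Proof.* Suppose first that $w$ is not a trace. By Corollary 2(3) and Proposition 12(1), $\mathrm{weak}(R)$ holds iff there is a run. An infinite live path cannot exist if $w$ ends in $\bot^\omega$, and it yields a run if $w$ ends in $\top^\omega$.

Now let $w$ be a trace. By the two inclusions of Lemma 14, $\mathrm{weak}(R)$ holds iff every $\sigma_h^R$ has a run from $(0,s)$. A run of $\tau_w^R$ is a run of every $\sigma_h^R$. An infinite live path, followed up to position $h+1$, extends to a run of $\sigma_h^R$.

Conversely, assume that every $\sigma_h^R$ has a run from $(0,s)$ and that $\tau_w^R$ has none. The run of $\sigma_h^R$ must end after $h$, so its first $h+1$ moves form a path of $\tau_w^R$. This path is live because all layers are contained in $T_\top^R$. König's lemma gives an infinite live path. ∎

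### 3.6 Normalization procedure

By induction on $P$, we build an expander $E_P$ with letters $[P,s]$ for $s\in S$. The invariant is that, on every admissible $w$,
$$[P,s]\text{ holds at }i\quad\text{iff}\quad w[i..],s\models P.$$
Both sides depend only on $w[i..]$, so it suffices to check $i=0$. Different occurrences of subterms use disjoint sets of fresh letters.

*Strong sequences.* Extend $E_R$ with the block
$$\mathrm{acc}(u)=\bigvee_t\mathrm{exit}(u,t)\vee\bigvee_q\big(\mathrm{move}(u,q)\wedge\mathsf X\,\mathrm{acc}(q)\big).$$
Its least solution says that a node with an exit is reachable from $u$. By Proposition 12(1), we can put $[P,s]=\mathrm{acc}(s)$.

*Weak sequences.* Start in the same way. A state $q$ is live iff $\mathrm{acc}(q)^\top$ is true, so the live states can be computed. Add the block
$$\mathrm{fin}(u)=\bigwedge_{q\text{ live}}\big(\mathrm{move}(u,q)\rightarrow\mathsf X\,\mathrm{fin}(q)\big).$$
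Its $n$-th approximant says that no live path with $n$ moves starts from $u$. By König's lemma, $\neg\mathrm{fin}(u)$ says that an infinite one does. By Corollary 15, we can put $[P,s]=\mathrm{acc}(s)\vee\neg\mathrm{fin}(s)$.

*Implication.* For $P=(R\Rightarrow P_1)$, take $E_{P_1}$ together with $\bar E_R$, which describes the layers of $R$ on $\bar w$. Add the block
$$\mathrm{bad}(u)=\bigvee_t\big(\mathrm{exit}(u,t)\wedge\neg[P_1,t]\big)\vee\bigvee_q\big(\mathrm{move}(u,q)\wedge\mathsf X\,\mathrm{bad}(q)\big).$$
It detects a match at whose last point the consequent fails. Put $[P,s]=\neg\mathrm{bad}(s)$.

*Negation and abort.* For $P=\neg P_1$, take $\bar E_{P_1}$ and put $[P,s]=\neg[P_1,s]$. For $P=\mathrm{accept}_b(P_1)$, take $(E_{P_1})^b$ and put $[P,s]=[P_1,s]$. Both cases are correct by Lemma 7 and, for the abort, Corollary 2(2).

*LTL operators.* Disjunction and next are abbreviations. For $P=P_1\,\mathsf W\,P_2$, add the block
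$$z_s=\neg[P_2,s]\wedge(\neg[P_1,s]\vee\mathsf Xz_s)$$
and put $[P,s]=\neg z_s$.

Each subterm contributes polynomially many equations, of size polynomial in $\|P\|$. An equation is later modified at most $|P|$ times, and each modification adds $O(|P|)$ symbols. The constants $p^\top$ are computed in polynomial time. Thus $E_P$ is built in time polynomial in $\|P\|$. Applying Lemma 8 with $\theta=[P,s_0]$ completes the proof of Theorem 4. ∎

## 4 Complexity of satisfiability and model checking

The normal form gives tight bounds for both problems.

**Theorem 16.** *Satisfiability and model checking for SVA, with unrestricted use of `first_match`, are EXPSPACE-complete. They are PSPACE-complete under any fixed bound on the numbers of intersections and of local variables, and in particular when both are absent.*

### 4.1 Decision procedure

We first bound the weight.

**Lemma 17.** *If $R$ contains $d$ intersections, then $\|R\|\le(|S|\,|R|)^{d+1}$.*

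*Proof.* We use induction on $R$. The additive cases follow from $(m+n)^{d+1}\ge m^{d+1}+n^{d+1}$. For an intersection whose operands contain $d_1$ and $d_2$ intersections, the exponents add up to $(d_1+1)+(d_2+1)=d+1$. ∎

Since $|S|=2^{|V|}$, the weight $\|P\|$ is at most exponential in a polynomial of $|P|$. It is polynomial when $d$ and $|V|$ are bounded.

*Proof of Theorem 16.* Compute $P^\star=\theta\wedge\mathsf G\xi\wedge\mathsf{GF}c$ over a signature $\Sigma'$. It defines a Büchi automaton whose states are the subsets of $\Sigma'$. The initial states contain $\theta$ and the accepting states contain $c$. From $A$, the automaton reads $A\cap\Sigma$ and moves to any $B$ such that the pair $(A,B)$ satisfies $\xi$. By Theorem 4, it accepts exactly the traces that satisfy $P$.

States and transitions can be handled in space polynomial in $\|P\|$. We guess an accepting lasso on the fly and apply Savitch's theorem. For model checking, we do the same with the product of the Kripke structure and the automaton for $\neg P$. Lemma 17 then gives both upper bounds.

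The lower bounds hold without first matches [BH06], and they are short to derive. Universality is PSPACE-hard for regular expressions [MS72], and EXPSPACE-hard for regular expressions with intersection [Rob79, Für80]. Given an expression $R$ over an alphabet $A$, encode the elements of $A\cup\{\sharp\}$ by mutually exclusive Boolean formulas. Then
$$\mathrm{strong}(A^*\cdot\sharp)\wedge\neg\,\mathrm{strong}(R\cdot\sharp)$$
is satisfiable iff $R$ is not universal. For model checking, test its negation against a structure that generates all words over $A\cup\{\sharp\}$. ∎

*Abbreviations.* The EXPSPACE bound also holds with two standard abbreviations that duplicate their operands. The repetition `R[*m:n]`, with bounds in binary, expands to $R^m\cdot(\varepsilon\cup R)^{n-m}$. The sequence `R1 and R2` expands to
$$((R_1\cdot\mathrm{true}^*)\cap_U R_2)\cup(R_1\cap_U(R_2\cdot\mathrm{true}^*)).$$
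Put $g(R)=\|R\|+2|S|$. For every operator, $g$ is at most the product of its values on the operands, multiplied by $n+1$ for a repetition and by $3$ otherwise. So $\log g$ is polynomial in the length of the abbreviated text. The expanded text has at most exponential length as well, and Theorem 4 applies with an exponential weight.

### 4.2 Size of deterministic automata

The tower of exponentials also collapses for automata on finite words. Here a single first match already gives the worst case, up to a polynomial in the top exponent.

**Proposition 18.** *Let $R$ have no intersections and no local variables. The ordinary words that match $R$ are recognized by a deterministic automaton with $2^{2^{|R|^{O(1)}}}$ states. There are such sequences of size $O(n^2)$, with one first match, that require $2^{2^n}$ states.*

*Proof.* Take a fresh letter $\sharp$ and conjoin $\neg\sharp$ to every atom of $R$. A word $v$ over the old signature matches $R$ iff $v\{\sharp\}^\omega$ satisfies $\mathrm{strong}(R\cdot\sharp)$. In the Büchi automaton of this property, declare final the states from which $\{\sharp\}^\omega$ is accepted. This gives a nondeterministic automaton with exponentially many states, which we determinize once.

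For the lower bound we use a language in the style of [CKS81]. Let $0,1,\flat,\natural,\sharp$ be mutually exclusive Boolean formulas, and put
$$\begin{aligned}
M_n&=\bigcup_{1\le i\le n}\ \bigcup_{a\in\{0,1\}}\mathrm{true}^{i-1}\cdot a\cdot\mathrm{true}^*\cdot\natural\cdot\mathrm{true}^{i-1}\cdot(1-a)\cdot\mathrm{true}^{n-i},\\
R_n&=\mathrm{true}^*\cdot\flat\cdot\mathrm{fm}\big(M_n\cup(\mathrm{true}^*\cdot\sharp)\big).
\end{aligned}$$
Consider a word $\flat v_1\cdots\flat v_m\natural v\sharp$ with $v_1,\dots,v_m,v\in\{0,1\}^n$. The suffix that starts with $v_j$ matches the operand of $\mathrm{fm}$. A proper prefix of that suffix does so iff $v_j\ne v$. Hence the word matches $R_n$ iff $v\in\{v_1,\dots,v_m\}$. A deterministic automaton must therefore distinguish all subsets of $\{0,1\}^n$. ∎

Consequently, nondeterministic automata for $R_n$ need $2^n$ states. The small automata of Section 3.3 thus cannot be obtained without the fresh letters.

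## 5 Conclusions

Nested first matches leave the complexity of SVA unchanged. Satisfiability and model checking are EXPSPACE-complete for the abstract grammar of the standard, and PSPACE-complete without intersection and local variables. The reason is the one found in [DMPS23] for the logic BE: overlapping minimal intervals share a small number of endpoints. For SVA, it suffices to record the order of those endpoints. This information is compatible with concatenation, iteration and truncation.

We have not treated recursive properties or past-time primitives such as `triggered`, and we have measured size after inlining named declarations. These features are natural next targets. It would also be useful to know how few fresh letters suffice, since each becomes a state bit in a symbolic model checker.
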